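# A short proof of the tight regret bound for segmented pricing in two-sided markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Ma, Peng and Wan showed that two prices per side suffice to learn efficient trade between $m$ sellers and $n$ buyers, with regret $O((m+n)\log\log T+(m+n)\min\{m,n\})$ over $T$ rounds. They also showed that deterministic policies need regret $\Omega(n\log\log T)$ when $m=n$. We give short proofs of both bounds. The upper bound uses one search interval and one queue, and the lower bound is a union bound. The proofs also give more: for $m,n\ge3$ the minimax regret is $\Theta(\min\{m,n\}\log\log T)$, even for randomized policies.

## 1. Introduction

### The model

We use the model of [1]. There are $m$ sellers with fixed costs $c_i\in[0,1]$ and $n$ buyers with fixed values $v_j\in[0,1]$, all unknown to the platform. Write $K=\min\{m,n\}$. Logarithms are base 2.

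In each of $T$ rounds, a *policy* offers every trader a price, subject to two rules:

- **Segmented pricing:** at most two distinct prices are used on each side.
- **Weak budget balance:** every seller's price is at most every buyer's price.

A seller accepts exactly when the price is at least its cost. A buyer accepts exactly when the price is at most its value. The policy observes these answers and nothing else. A uniformly random maximum-cardinality matching between accepting sellers and accepting buyers then trades.

The *gains from trade* (GFT) of a matching are the sum of $v_j-c_i$ over its pairs. Let OPT be the largest GFT of any matching of sellers to buyers. The *loss* of a round is OPT minus the realized GFT, and it lies in $[0,K]$. The *regret* is the expected total loss.

### The known result

The main theorem of Feng, Ma, Peng and Wan [1, Theorem 3] has two parts.

1. A deterministic policy, which they call Trade-and-Explore, achieves regret $O((m+n)\log\log T+(m+n)K)$. The bound holds for every choice of maximum matchings.
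2. Every deterministic policy has regret $\Omega((m+n)\log\log T)$ on some market. The precise statement, in their appendix, assumes $m=n\ge4$ and $T\ge\lceil e^{256}\rceil$. It also says that a single common price attains OPT on the hard market.

I know of no other proof or improvement of these bounds.

### What is new

**Theorem A.** For all $m,n,T\ge1$, there is a deterministic policy whose total loss is at most
$$K\bigl(10\lceil\log\log 2T\rceil+11\bigr)$$
on every market and for every choice of maximum matchings. All its prices lie in $[0,1]$.

**Theorem B.** Let $K\ge3$ and $T\ge2^{16}$. Every policy, deterministic or randomized, has regret at least
$$\frac1{11}\Bigl\lfloor \frac K3\Bigr\rfloor\Bigl\lfloor\frac14\log\log T\Bigr\rfloor$$
on some market with $m$ sellers and $n$ buyers in which a single common price attains OPT.

These theorems imply both bounds of [1]. The upper bound is attained by a new, simpler policy; we do not reanalyze Trade-and-Explore.

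Theorem A removes the additive term $(m+n)K$ and replaces the factor $m+n$ by $K$. In particular, a lower bound with the factor $m+n$ can hold only when $m$ and $n$ are comparable. Theorem B answers, for segmented pricing, the question in [1] of whether randomization improves the rate.

The proofs compare as follows.

| | Proof in [1] | This proof |
|---|---|---|
| State of the policy | An interval for each trader, sorted every round | One interval and one queue |
| Prices | Individual $3/2$-power offsets, a precision correction, a clipped midpoint | The interval's lower end and a descending clock |
| Upper bound analysis | An exchange lemma, a four-case price-gap lemma, an acceptance count, a square-root potential | One welfare inequality and a count of rounds |
| Lower bound analysis | A three-rule adaptive adversary, consistency and stopping-time lemmas, an average over all cost assignments | A swap of two costs and a union bound |

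### Credit

Search with a repeatedly squared step is due to Kleinberg and Leighton [2], whose lower bound also uses a uniformly random type. Jalota, Sun and Azizan [3] use such a search for equilibrium prices in a different market model. Lemma 1 is the usual proof of the first welfare theorem, with error terms.

The idea of holding some traders at a safe price while testing the others comes from [1]. Our hard markets are a small variant of those in [1], and the two sources of loss in Lemma 2 were identified there. No outside result is used in the proofs.

## 2. The upper bound

The *excess demand* of a round is the number of accepting buyers minus the number of accepting sellers.

**Lemma 1.** If all prices in a round lie in a subinterval of $[0,1]$ of length $w$, and the excess demand is $z$, then the loss is at most $Kw+|z|$.

*Proof.* Define the surplus of a seller as its price minus its cost, and that of a buyer as its value minus its price. A trader accepts exactly when its surplus is nonnegative. Let $U$ be the total surplus of the accepting traders.

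For any pair, $v_j-c_i$ equals the sum of the two surpluses plus a price difference in $[0,w]$. Hence $\mathrm{OPT}\le U+Kw$. The realized matching covers all but $|z|$ of the accepting traders, and each surplus is at most 1. Hence its GFT is at least $U-|z|$. ∎

Assume that $m\le n$, so $K=m$. The other case follows by exchanging sellers with buyers and replacing every cost, value and price $x$ by $1-x$.

Let $Z(p)$ be the excess demand when everyone is offered $p$. We search for a sign change of $Z$. Offering a trial price $q$ to everyone could create a large imbalance in every round. Instead, we keep a queue of traders at a lower price $a$, and move them to $q$ only when there is excess demand.

### The policy

In round 1, offer everyone the price 1. If $Z(1)\ge0$, repeat this forever. All sellers then trade with buyers of value 1, so there is no loss. Otherwise, set $[a,b]=[0,1]$ and repeat the following phase until the horizon ends.

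> **Phase.** Fix $w=b-a$. Fix $\delta=w^2/2$ if $w>1/T$, and $\delta=0$ otherwise.
>
> **Opening round.** Offer $a$ to everyone. Say $s$ sellers accept. Form a queue $Q$ consisting of $s$ accepting buyers followed by all $m$ sellers.
>
> **Loop.** While $b-a>\delta$, put $q=b-\delta$. Offer $a$ to the traders in $Q$ and $q$ to all others, and observe the excess demand $z$.
>
> - (i) If $z\le0$, set $b\leftarrow q$.
> - (ii) If $0<z\le|Q|$, remove the first $z+\lfloor Kw\rfloor$ traders from $Q$, or all of them if fewer remain.
> - (iii) If $z>|Q|$, set $a\leftarrow q$. This ends the phase.

Each round uses at most two prices in total. Buyers leave the queue before sellers, so in the loop either all sellers are offered $a$ or all buyers are offered $q$. Since $a<q$, weak budget balance holds.

### Proof of Theorem A

We use one observation throughout:

$$\text{Raising one trader's price lowers the excess demand by 0 or 1.}\tag{1}$$

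**The policy maintains $Z(a)\ge0\ge Z(b)$.** This holds initially, because $Z(0)\ge n-m\ge0$ and $Z(1)<0$. In a loop round, applying (1) to each trader in $Q$ gives
$$z-|Q|\le Z(q)\le z .$$
Thus $Z(q)\le0$ in case (i) and $Z(q)>0$ in case (iii), so the invariant is preserved. In particular, each opening round has at least $s$ accepting buyers, and the queue can be formed.

**There are at most $\lceil\log\log2T\rceil+1$ phases.** If $\delta>0$ and $w/\delta=2/w$ is an integer, then $b-a$ stays a multiple of $\delta$, and the phase ends with $b-a=\delta$. By induction, phase $j=0,1,\dots$ has $w=2^{1-2^j}$, and $2/w$ is always an integer.

We reach $w\le1/T$ by phase $j=\lceil\log\log2T\rceil$. Once this happens, $\delta=0$ and $q=b$. Case (iii) is then impossible because $Z(b)\le0$, so that phase lasts until the horizon ends.

**Each phase loses at most $10K$.** First, every loop round has
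$$z\ge-Kw.\tag{2}$$
In the first loop round, exactly $s$ sellers and at least $s$ buyers accept, so $z\ge0$. Case (i) raises no price, so by (1) it cannot decrease $z$. Case (ii) raises at most $z+\lfloor Kw\rfloor$ prices, so by (1) the next excess demand is at least $-Kw$. This proves (2).

All prices in the phase lie in an interval of length $w$, so Lemma 1 applies. We add up the losses by type of round.

- There are at most $2/w$ rounds of type (i). Indeed, if $\delta>0$ each lowers $b$ by $w^2/2$, and if $\delta=0$ then $T\le1/w$. By (2), each loses at most $2Kw$. Their total loss is at most $4K$.
- A round of type (ii) either removes more than $Kw$ traders or empties the queue. Initially $|Q|\le2K$, so there are at most $2/w$ such rounds. Each removes at least $z$ traders, so their values of $z$ sum to at most $2K$. Their total loss is at most $(2/w)Kw+2K=4K$.
- There is one opening round and at most one round of type (iii). Their total loss is at most $2K$.

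Summing over the phases and adding $K$ for round 1 proves the theorem. ∎

## 3. The lower bound

Let $r=\lfloor K/3\rfloor$ and $I=(1/3,2/3)$. For $x,y\in I$, the market $M(x,y)$ consists of:

- $2r$ buyers of value 1 and $r$ sellers of cost 0;
- two fixed groups of $r$ *middle* sellers, the first of cost $x$ and the second of cost $y$;
- $m-3r$ sellers of cost 1 and $n-2r$ buyers of value 0.

Put $\pi=(x+y)/2$. Give each seller the weight $\pi-c_i$ and each buyer the weight $v_j-\pi$. The GFT of any matching is the total weight of its traders.

Let $\mu^*$ match the buyers of value 1 to the sellers of cost 0 and the cheaper middle group (either group if $x=y$). It covers every trader of positive weight and none of negative weight, so it is optimal. If $x\ne y$, the common price $\pi$ attains this optimum.

Call a trader *misplaced* in a matching $\mu$ if it is covered by exactly one of $\mu$ and $\mu^*$. The loss of $\mu$ is the total absolute weight of its misplaced traders. **A misplaced middle seller therefore costs $|x-y|/2$, and any other misplaced trader costs at least $1/3$.**

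Fix a policy, and let $R(x,y)$ be its regret on $M(x,y)$. Once its random seed is fixed, the policy is deterministic. For a fixed seed, the *history of $x$* is the sequence of prices and answers on $M(x,x)$. Call a round *unanimous* if all $2r$ middle sellers give the same answer.

**Lemma 2.**

(a) A unanimous round has expected loss at least $r/9$.

(b) For $x\neq y$ and $t\le T$, with probability taken over the seed,
$$R(x,y)+R(y,x)\ \ge\ r\,t\,|x-y|\cdot\Pr[x\text{ and }y\text{ have the same history through round }t].$$

(c) $R(x,y)\to R(x,x)$ as $y\uparrow x$.

*Proof.* (a) Let $W$ be the expected number of misplaced traders who are not middle sellers. It suffices to show $W\ge r/3$. A matching covers equally many sellers and buyers, so the expected number of matched middle sellers is within $W$ of $r$.

If all middle sellers reject, this gives $W\ge r$. Suppose they all accept. By symmetry, every accepting seller is matched with the same probability $\theta$, so $W\ge2r\theta-r$. Counting unmatched sellers of cost 0 gives $W\ge r(1-\theta)$. Adding the first inequality to twice the second gives $3W\ge r$.

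(b) Fix a seed for which the two histories agree through round $t$. In these rounds, each middle seller answers the same way whether its cost is $x$ or $y$. By induction on the round, $M(x,y)$ and $M(y,x)$ produce the same prices and answers, and hence the same distribution of matchings.

For any matching, each of the $2r$ middle sellers is misplaced in exactly one of these two markets. So the two expected losses sum to at least $r|x-y|$ in each of the $t$ rounds.

(c) Fix a seed. If $y<x$ is close enough to $x$, none of the finitely many prices in the history of $x$ lies in $[y,x)$. Then $M(x,y)$ produces the same prices and answers as $M(x,x)$, so the regret for this seed converges as $y\uparrow x$. Bounded convergence gives the claim. ∎

### Proof of Theorem B

Let $L=\lfloor\frac14\log\log T\rfloor\ge1$. Suppose, for a contradiction, that $R(x,y)\le rL/11$ whenever $x\ne y$. Lemma 2(b) then gives
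$$\Pr[x\text{ and }y\text{ have the same history through round }t]\le\frac{L}{t\,|x-y|}.\tag{3}$$
Thus the policy must quickly tell nearby costs apart. We show that it needs many unanimous rounds to do so.

Draw $X$ uniformly from $I$, independently of the seed. Let $\tau_k$ be the time of the $k$-th unanimous round in the history of $X$, or $\infty$ if there is none. For $k=1,\dots,L$, put
$$h_k=(2L)^{5^k},\qquad t_k=h_k^3 .$$
The deadlines $t_k$ fit within the horizon, because $\log t_L\le3L\cdot5^L\le16^L\le\log T$.

Let $E_k$ be the event that $k$ is the first index with $\tau_k>t_k$.

**For a fixed seed, at most $h_k$ histories through round $t_k$ occur on $E_k$.** On $M(X,X)$, the answers in a non-unanimous round are determined by the prices. The middle sellers must face exactly two prices, and they accept the higher and reject the lower.

So on $E_k$, the history through round $t_k$ is determined by the times $\tau_i\le t_i$ for $i<k$ and the unanimous answers at those times. There are at most $\prod_{i<k}2t_i$ possibilities. This product is at most $h_k$ by induction, since $2t_kh_k=2h_k^4\le h_{k+1}$.

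**Each $E_k$ is unlikely.** For a fixed seed, the costs with a given history form an interval, because each answer imposes a one-sided constraint on the cost. Put $\Delta=h_k^{-2}$. On $E_k$, one of two things happens:

- $X$ lies at most $\Delta$ below the right endpoint of one of these at most $h_k$ intervals. Since $X$ has density 3, this has probability at most $3h_k\Delta=3/h_k$.
- $X+\Delta$ lies in $I$ and has the same history as $X$ through round $t_k$. By (3), this has probability at most $L/(t_k\Delta)=L/h_k$.

Since $h_k\ge(2L)^5$,
$$\sum_{k=1}^L\Pr[E_k]\le\frac{L(L+3)}{32L^5}\le\frac18 .$$

With probability at least $7/8$, no $E_k$ occurs, and there are at least $L$ unanimous rounds. Lemma 2(a) gives $\mathbb E\,R(X,X)\ge7rL/72>rL/11$. So $R(x,x)>rL/11$ for some $x\in I$. By Lemma 2(c), $R(x,y)>rL/11$ for some $y<x$, a contradiction. ∎

**Remark (one price per side).** Lemma 2 also gives the linear lower bound of [1, Theorem 2(ii)], and extends it to randomized policies. If all sellers are always offered the same price, every round on $M(x,x)$ is unanimous, so $R(x,x)\ge rT/9$ by (a). By (c), $R(x,y)\ge rT/10$ for some $y<x$, although a common price attains OPT on $M(x,y)$.
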